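# A sharp uniform Bercovici–Pata theorem on the line and the circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang proved that the Boolean convolutions of an infinitesimal array converge if and only if its free convolutions do, both on the line and on the circle. We strengthen this to an inequality for a single row. It has an absolute constant, needs no moment, tightness or convergence assumption, and has the optimal order in all its parameters. We also prove a free analogue of the Le Cam–Zaitsev inequality. For identical summands on the line we remove infinitesimality: every $n$-fold free convolution power is within $8/n$ in total variation of a freely infinitely divisible law, and the order $1/n$ is optimal.

## 1. Background and results

### Notation

For a probability measure $\mu$ on $\mathbb R$, let $G_\mu$ be its Cauchy transform. Put
$$F_\mu=1/G_\mu,\qquad E_\mu(z)=z-F_\mu(z),\qquad \varphi_\mu(z)=F_\mu^{-1}(z)-z,$$
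the last in a truncated cone. Both $E_\mu$ and $\varphi_\mu$ are $o(|z|)$ nontangentially. Boolean convolution $\uplus$ adds the functions $E$, and free convolution $\boxplus$ adds the functions $\varphi$.

The Bercovici–Pata map $\Lambda$ is defined by $\varphi_{\Lambda\rho}=E_\rho$. It is a homeomorphism onto the set $\mathrm{ID}$ of freely infinitely divisible laws, and $F_{\Lambda\rho}(z)$ is the unique solution $w\in\mathbb C^+$ of $w+E_\rho(w)=z$ [BV, BP].

For $\mu$ on the unit circle $\mathbb T$, put
$$\psi_\mu(Z)=\int\frac{\zeta Z}{1-\zeta Z}\,d\mu(\zeta),\qquad \eta_\mu=\frac{\psi_\mu}{1+\psi_\mu},\qquad B_\mu(Z)=\frac{\eta_\mu(Z)}Z .$$
The functions $B_\mu$ are exactly the holomorphic maps $\mathbb D\to\overline{\mathbb D}$, and Boolean convolution multiplies them. For measures with nonzero mean, free convolution multiplies the germs $\Sigma_\mu(Z)=\eta_\mu^{-1}(Z)/Z$. See [W, §2].

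On $\mathbb T$, define $\Lambda\rho$ by letting $\eta_{\Lambda\rho}(Z)$ be the unique solution in $\mathbb D$ of $\eta=ZB_\rho(\eta)$. Then $\Sigma_{\Lambda\rho}=1/B_\rho$ if $B_\rho(0)\ne0$, and otherwise $\Lambda\rho$ is Haar measure. On Boolean infinitely divisible laws this is the multiplicative Bercovici–Pata bijection [W, AH].

We identify $\mathbb T$ with $\mathbb R/\pi\mathbb Z$ by $x\mapsto e^{-2ix}$, and write $|x|$ for the distance to $0$. On either space, set
$$d_r(\nu,\beta)=\sup_I\max\{\nu(I)-\beta(I^r),\ \beta(I)-\nu(I^r)\},\qquad L(\nu,\beta)=\inf\{r>0:d_r(\nu,\beta)\le r\}.$$
Here $I$ runs over compact intervals or arcs, and $I^r$ is the closed $r$-neighbourhood of $I$. On the line, $d_0$ and $L$ agree within a factor $2$ with the Kolmogorov distance $d_K$ and the Lévy distance, respectively.

### Previous results

Bercovici and Pata [BP] proved that classical, free and Boolean limit theorems are equivalent for identically distributed rows. For general infinitesimal arrays, the free theory is due to Chistyakov–Götze [CG1] and Bercovici–Wang [BW]. The Boolean–free equivalence is due to Wang [W, Theorems 3.5, 3.6, 5.3]. Later work includes bi-free versions [HH] and convergence of densities where the limiting density is positive [BHWZ]. These theorems concern convergent arrays and give no rate.

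Rates are known for particular limits, such as the central limit theorems [AS, MS]. For free Bernoulli summands, Gaxiola and Jaramillo [GJ] bound the Wasserstein distance to the free Poisson law by $3\sum p_k^{3/2}$.

For arbitrary identical summands, the best result I know is due to Chistyakov and Götze (see [CG2, §2]):
$$d_K(\mu^{\boxplus n},\mathrm{ID})\le c(\mu)\Big(n^{-1/2}\int_{|x|\le N_n}|x|\,d\mu+\mu\{|x|>N_n/8\}\Big),$$
with $N_n$ of order $\sqrt n$. They obtain $O(1/n)$ under a fourth moment assumption. Neither bound is uniform in $\mu$. In classical probability the optimal uniform rate is Arak's $n^{-2/3}$ [AZ].

### New results

Let $0\le p<1$ and $\tau\ge0$. Suppose that the probability measures $\mu_1,\dots,\mu_n$ satisfy
$$\mu_k\{|x|>\tau\}\le p\qquad(1\le k\le n).\tag{H}$$
Let $\nu$ be their free convolution and $\rho$ their Boolean convolution. The letters $c,C$ denote positive absolute constants.

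**Theorem 1.** On both the line and the circle the following hold.

(a) For every $r>0$,
$$d_r(\nu,\Lambda\rho)\le C\,(p+\tau/r).$$
Hence $L(\nu,\Lambda\rho)\le C(p+\sqrt\tau)$, and $d_0(\nu,\Lambda\rho)\le Cp$ when $\tau=0$.

(b) These bounds have the optimal order. If $0<p\le1/10$, $0<r\le1/100$ and $0\le\tau\le r$, some family satisfying (H) has $d_r(\nu,\Lambda\rho)\ge(p+\tau/r)/800$. If $0<p\le 1/10$ and $\tau\le2000^{-2}$, some such family has $L(\nu,\Lambda\rho)\ge(p+\sqrt\tau)/2000$.

**Theorem 2.** On the line, let $a_k$ be the mean of $\mu_k$ conditioned on $[-\tau,\tau]$, and let $\mu_k^\circ$ be $\mu_k$ translated by $-a_k$. Define the free accompanying law $\alpha\in\mathrm{ID}$ by
$$\varphi_\alpha(u)=\sum_k\Big(a_k+\int\frac{ux}{u-x}\,d\mu_k^\circ(x)\Big).$$
Then $d_r(\nu,\alpha)\le C(p+\tau/r)$ for all $r>0$.

For $\tau=0$ this says that $\nu$ is within Kolmogorov distance $C\max_k\mu_k(\mathbb R\setminus\{0\})$ of the free compound Poisson law with jump measure $\sum\mu_k$. This is the free analogue of Zaitsev's sharp form of Le Cam's inequality [AZ]. The example $n=1$, $\mu_1=(1-p)\delta_0+p\delta_1$ shows that the order is optimal. I do not claim that the dependence on $\tau$ in Theorem 2 is optimal.

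**Theorem 3.** For every probability measure $\mu$ on $\mathbb R$ and every $n\ge3$ there is $\beta\in\mathrm{ID}$ such that, as measures,
$$\beta\ge(1-8/n)\,\mu^{\boxplus n},\qquad \mu^{\boxplus n}\ge(1-11/n)\,\beta .$$
In particular $\sup_A|\mu^{\boxplus n}(A)-\beta(A)|\le8/n$. One can take $\beta=\delta_{na}\boxplus\Lambda(\mu_a^{\uplus(n-1)})$, where $\mu_a$ is $\mu$ translated by a suitable $-a$. Moreover,
$$\frac cn\le\sup_\mu d_K(\mu^{\boxplus n},\mathrm{ID})\le\frac8n .$$

**Theorem 1 contains Wang's Boolean–free equivalences.** An infinitesimal array satisfies (H) with $p_n,\tau_n\to0$. An additional point mass factor translates $\nu_n$ and $\Lambda\rho_n$ equally. So $L(\nu_n,\Lambda\rho_n)\to0$ for every infinitesimal array, convergent or not.

On the line it follows at once that $\rho_n\to\rho$ if and only if $\nu_n\to\Lambda\rho$. On the circle, $\Lambda$ is continuous by Montel's theorem, and $\Lambda\rho$ determines $\rho$ when its mean is nonzero. Compactness then gives the same equivalence for such limits. Finally, if $\nu_n$ tends to Haar measure, every cluster point $\rho$ of $(\rho_n)$ has $B_\rho(0)=0$. The functions $B_{\rho_n}$ are eventually zero-free on each compact subset of $\mathbb D$. Hurwitz's theorem gives $B_\rho\equiv0$, so $\rho$ is Haar measure.

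**Method.** We show that the Cauchy transforms of $\nu$ and $\Lambda\rho$ take equal values at nearby points, down to a height adapted to the local mass. An inequality of Pleijel type [P] converts this into a comparison of distribution functions. The error contributed by $\mu_k$ carries a weight $v_k$, and these weights have bounded sum. This removes the dependence on $n$.

## 2. Estimates for one measure

We write $\lesssim$ and $\asymp$ for inequalities up to absolute constants. We will choose a large absolute constant $K$, and then a larger one $K_1$. Implicit constants are independent of both until Step 3 of Proposition 5.

In proving the upper bounds we may assume that $p$ is smaller than a constant depending on $K_1$. On the circle we may assume the same of $\tau$, and also $r\le\pi/2$. Otherwise the bounds are trivial. By increasing $p$ and $\tau$ slightly and passing to the limit, we may assume that both are positive.

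The following notation treats both spaces together.

| | $s(u)$ | $t(u)$ | $h(u)$ | $\ell(u)$ |
|---|---|---|---|---|
| line | $u$ | $u$ | $\Im u$ | $\lvert u\rvert$ |
| circle | $\sin u$ | $\tan u$ | $\min(1,\Im u)$ | $\min(1,\operatorname{dist}(u,\pi\mathbb Z))$ |

Put $\kappa=1/t$, so that $\kappa'=-1/s^2$. Call $u\in\mathbb C^+$ *low* if $h(u)=\Im u$. On the line every point is low. The functions $h\le\ell$ are $1$-Lipschitz, and
$$|\kappa|\lesssim1/\ell,\qquad|\Im\kappa|\asymp h/\ell^2,\qquad |s|\asymp\ell\ \text{ at low points}.\tag{1}$$
On the circle these follow from $|\sin(x+iy)|^2=\sin^2x+\sinh^2y$. We write $u\to i\infty$ when $\Im u\to\infty$ and $\Re u=o(\Im u)$.

On both spaces put $G_\mu(z)=\int\kappa(z-x)\,d\mu(x)$. On the circle,
$$G_\mu(z)=-i\,\frac{1+\eta_\mu(e^{2iz})}{1-\eta_\mu(e^{2iz})},\tag{2}$$
so $G_\mu(z)=\kappa(w)$ is equivalent to $\eta_\mu(e^{2iz})=e^{2iw}$.

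Define
$$W=\{u\in\mathbb C^+:h(u)>K(\tau+\sqrt p\,\ell(u))\},$$
and define $W'$ in the same way with $K/3$ in place of $K$. The open set $W$ meets every vertical line and is stable under upward translation, so it is simply connected. It is also stable under horizontal motion towards the imaginary axis (starting from $|\Re u|\le\pi/2$ on the circle). On the circle it contains $\{\Im u\ge1\}$. For $u\in W$, the disc $\Delta_u=\{u':|u'-u|<h(u)/2\}$ lies in $W'$.

Fix a measure $\mu$ satisfying (H). Set
$$N=E_\mu\ \text{ on the line},\qquad N(u)=-i\,\frac{1-B_\mu(e^{2iu})}{1+B_\mu(e^{2iu})}\ \text{ on the circle}.$$
Then $N$ is holomorphic on $\mathbb C^+$ and $\Im N\le0$. Its Nevanlinna representation gives
$$v(u):=-\frac{\Im N(u)}{\Im u}=c_0+\int\frac{d\sigma(\xi)}{|u-\xi|^2}$$
with $c_0\ge0$ and $\sigma\ge0$. Thus $v(x+iy)$ is nonincreasing in $y$. The same representation, with Cauchy–Schwarz, gives
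$$v(u')\le\Big(1+\frac{|u-u'|}{\Im u'}\Big)^2v(u),\qquad|N(u)-N(u')|\le|u-u'|\sqrt{v(u)v(u')}.\tag{3}$$

**Lemma 1.** On $W'$ we have $|N|\lesssim h/K$. Put $E=N$ on the line. On the circle put $E=\arctan N$ (principal branch), so that $B_\mu(e^{2iu})=e^{-2iE(u)}$. Then on $W'$,
$$|E|\lesssim\tau+p\ell^2/h\lesssim h/K,\qquad-\Im E\asymp v\,\Im u,\qquad|E'|\lesssim v\lesssim1/K.\tag{4}$$
At low points of $W'$,
$$|E|\lesssim\tau+\ell\sqrt{pv},\qquad v\lesssim\tau^2/\ell^2+p\ell^2/h^2.\tag{5}$$

*Proof.* For real $x$ let
$$q(x)=s(u)^2\big(\kappa(u-x)-\kappa(u)\big)=\frac{s(u)s(x)}{s(u-x)}=\frac1{\kappa(x)-\kappa(u)},$$
and let $Q(u)=\int q\,d\mu=s(u)^2(G_\mu(u)-\kappa(u))$. Direct substitution, using (2) on the circle, gives
$$N=\frac Q{1+\kappa Q}.\tag{6}$$

For $|x|\le\tau$, the third expression for $q$ gives $|q|\lesssim\tau$. For all $x$ we have $|q|\lesssim\ell^2/h$, by the first expression at low points and the second elsewhere. Hence
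$$|Q|\lesssim\tau+p\ell^2/h\lesssim h/K,\qquad |\kappa Q|\lesssim1/K.$$
For large $K$ it follows that $|E|\asymp|N|\asymp|Q|$. Since $\Im\tan E\asymp\Im E$ for small $E$, and $|N'|\le v$ by (3), we obtain (4).

The third expression also gives $\Im q=|q|^2\,\Im\kappa(u)$. Integrating and using (6), we find
$$\operatorname{Var}q:=\int|q|^2d\mu-|Q|^2=|1+\kappa Q|^2\,\frac{\Im N}{\Im\kappa}\asymp\ell^2v\quad\text{at low points}.\tag{7}$$
As $\int|q|^2d\mu\lesssim\tau^2+p\ell^4/h^2$, this proves the second bound in (5).

If $\mu(A^c)\le p$, Cauchy–Schwarz gives
$$\big|Q-\mathbb E_\mu[q\mid A]\big|=\frac1{\mu(A)}\Big|\int_{A^c}(q-Q)\,d\mu\Big|\lesssim\ell\sqrt{pv}.\tag{8}$$
Taking $A=\{|x|\le\tau\}$ proves the first bound in (5). ∎

Put $b(y)=\int\frac{|x|y}{x^2+y^2}\,d\mu(x)$. Call a holomorphic function $D$ on $W$ (required to be $\pi$-periodic on the circle) *admissible for $\mu$* if

- **(D1)** $|D|\lesssim v\,(\tau+p\ell^2/h)$ on $W$;
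- **(D2)** $|D|\lesssim v\,(\tau+p\ell+\ell\sqrt{pv})$ at low points of $W$;
- **(D3)** $|\Re D(iy)|\lesssim v(iy)\,(\tau+y\,b(y))$ at low points $iy\in W$.

**Lemma 2.** There is a holomorphic function $\varphi$ on $W$ such that $D=\varphi-E$ is admissible. For $|\Re u|<\Im u$ and $\Im u$ large, it satisfies $\varphi(u)=\varphi_\mu(u)$ on the line and $e^{2i\varphi(u)}=\Sigma_\mu(e^{2iu})$ on the circle.

*Proof.* Let $u\in W$. By (4), for large $K$ the map $\zeta\mapsto E(u+\zeta)$ is a $\frac12$-contraction of $\{|\zeta|\le h(u)/4\}$. Let $\varphi(u)$ be its fixed point. Iteration from $0$ shows that $\varphi$ is holomorphic, and periodic on the circle.

The fixed point equation says that $F_\mu(u+\varphi)=u$ on the line, and that $\eta_\mu(e^{2i(u+\varphi)})=e^{2iu}$ on the circle. This identifies $\varphi$ near infinity.

We have
$$D=\varphi m,\qquad m=\int_0^1E'(u+\lambda\varphi)\,d\lambda .$$
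By (3) and (4), $|m|\lesssim v(u)$. Also $|\varphi|\le2|E(u)|$. So $|D|\lesssim v|E|$, and (D1) and (D2) follow from Lemma 1.

Now let $u=iy$ be low. Mark with a star the objects belonging to the reflection of $\mu$ under $x\mapsto-x$. Then $E^*(u')=-\overline{E(-\overline{u'})}$, so at $iy$ we have $\varphi^*=-\overline\varphi$ and $m^*=\overline m$. For $u'\in\Delta_{iy}$,
$$|Q(u')-Q^*(u')|\le|s(u')|^2\int\frac{|s(2x)|\,d\mu(x)}{|s(u'-x)s(u'+x)|}\lesssim y\,b(y).$$
By (6), $|E-E^*|\lesssim yb$ on $\Delta_{iy}$. On the concentric disc of radius $y/4$, Cauchy's estimates give $|E'-(E^*)'|\lesssim b$ and $|E''|\lesssim1/y$.

The contraction property now gives $|\varphi-\varphi^*|\lesssim yb$, and therefore $|m-m^*|\lesssim b$. In other words, $|\Re\varphi|\lesssim yb$ and $|\Im m|\lesssim b$. Moreover $|\Im\varphi|=|\Im E(iy+\varphi)|\lesssim y\,v(iy)$. Hence
$$|\Re D|\le|\Re\varphi|\,|m|+|\Im\varphi|\,|\Im m|\lesssim y\,b(y)\,v(iy),$$
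which proves (D3). ∎

**Lemma 3.** Let $D$ be admissible. There is a real function $J$ on $W$ such that $dJ=\Im(D\,s^{-2}du)$, $J(u)\to0$ as $u\to i\infty$, and
$$|J(u)|\lesssim v(u)\,\big(p+\tau/\ell(u)\big).$$

*Proof.* Since $W$ is simply connected, $J$ exists up to a constant. The estimates below show that it has a limit along the imaginary axis, which we normalize to be $0$.

As $u\to i\infty$ we have $v(u)\to0$. So (D1) gives
$$D(u)=o(|u|)\ \text{ on the line},\qquad D(u)\to0\ \text{ on the circle}.\tag{9}$$
Horizontal integration then shows that $J(u)\to0$ as $u\to i\infty$. On the circle, the constant $J(u+\pi)-J(u)$ must therefore vanish, so we may assume $|\Re u|\le\pi/2$.

Write $u=x+iy_0$, $v_0=v(u)$ and $\ell_0=\ell(u)$. On the circle, if $y_0\ge1$, integrating upwards and using (D1) gives
$$|J(u)|\lesssim v_0(\tau+p)\int_1^\infty\frac{dy}{\sinh^2y},$$
which suffices.

In all other cases $y_0\le\ell_0$ and $|x|\le2\ell_0$. Integrate along the path
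$$u\ \to\ x+i\ell_0\ \to\ i\ell_0\ \to\ i\infty .$$
This path lies in $W$, and $v\lesssim v_0$ along it by monotonicity and (3). On the first two segments all points are low and $\ell\asymp\ell_0$.

*First segment.* At height $y$, (5) gives
$$v^{3/2}\lesssim v_0\tau/\ell_0+\min(v_0,\,p\ell_0^2/y^2)^{3/2}.$$
Also
$$\int_0^\infty\min(v_0,\,p\ell_0^2/y^2)^{3/2}\,dy=\tfrac32\,v_0\sqrt p\,\ell_0 .$$
By (D2), the segment contributes $\lesssim v_0(p+\tau/\ell_0)$.

*Second segment.* Here $h=\ell_0$ and the length is at most $2\ell_0$. So (D1) gives the same bound.

*Third segment.* Here $\Im(Ds^{-2}du)=-\Re D(iy)\,|s(iy)|^{-2}dy$, and $|s(iy)|\ge y$. By (D3), the low part contributes at most a constant times
$$v_0\int_{\ell_0}^\infty\frac{\tau+yb(y)}{y^2}\,dy=v_0\Big(\frac\tau{\ell_0}+\int\arctan\frac{|\xi|}{\ell_0}\,d\mu(\xi)\Big)\le v_0\Big(\frac{2\tau}{\ell_0}+\frac{\pi p}2\Big).$$
On the circle, the part $y\ge1$ was estimated above. ∎

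## 3. Proof of Theorem 1(a)

For any probability measure $\mu$, let $\tilde\mu$ be $\mu$ itself on the line, and its $\pi$-periodic lift on the circle. In both cases
$$G_\mu'(z)=-\int\frac{d\tilde\mu(\xi)}{(z-\xi)^2},\qquad y|\Im G_\mu(x+iy)|=\int\frac{y^2\,d\tilde\mu(\xi)}{(x-\xi)^2+y^2}.\tag{10}$$
Define, on the line and on the circle respectively,
$$\Theta_\mu(z)=\int\arg(z-\xi)\,d\mu(\xi),\qquad \Theta_\mu(z)=-\Re z+\int\arg\big(1-e^{2i(z-\xi)}\big)\,d\mu(\xi).$$
Then $d\Theta_\mu=\Im(G_\mu\,dz)$. The limit $T_\mu(x)=\lim_{y\downarrow0}\Theta_\mu(x+iy)$ exists for every $x$. Stieltjes inversion gives
$$\pi\tilde\mu((x,x'))\le T_\mu(x)-T_\mu(x')\le\pi\tilde\mu([x,x'])\qquad(x<x').\tag{11}$$
Put $P_\mu(z)=\Theta_\mu(z)-\Im z\,\Re G_\mu(z)$. The next lemma is a form of Pleijel's inequality [P].

**Lemma 4.** If $z=x+iy\in\mathbb C^+$ and $|x'-x|\le y$, then $|P_\mu(z)-T_\mu(x')|\le3\pi y|\Im G_\mu(z)|$.

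*Proof.* We have $\partial_yP_\mu=y\,\Im G_\mu'$. By dominated convergence, $P_\mu(x+iy)\to T_\mu(x)$ as $y\downarrow0$. For $d>0$,
$$\int_0^y\frac{2d\lambda^2\,d\lambda}{(d^2+\lambda^2)^2}=2\int_0^{\arctan(y/d)}\sin^2\theta\,d\theta\le\frac{\pi y^2}{d^2+y^2}.$$
Taking $d=|x-\xi|$ and using (10) gives $|P_\mu(z)-T_\mu(x)|\le\pi y|\Im G_\mu(z)|$. Also $\tilde\mu([x-y,x+y])\le2y|\Im G_\mu(z)|$ by (10). Now apply (11). ∎

Let $E_k,v_k$ be the functions of Section 2 for $\mu_k$, and put $\beta=\Lambda\rho$.

**Proposition 5.** Let $D_k$ be admissible for $\mu_k$. Let $\nu$ be any probability measure such that
$$G_\nu\Big(u+\sum_k\big(E_k(u)+D_k(u)\big)\Big)=\kappa(u)\tag{12}$$
whenever $|\Re u|<\Im u$ and $\Im u$ is large. Then $d_r(\nu,\beta)\lesssim p+\tau/r$.

By Lemma 2, the free convolution satisfies this hypothesis. So the proposition proves Theorem 1(a).

*Proof.* **Step 1: the weights have bounded sum.** There is a holomorphic function $w=w(z)$ on $\mathbb C^+$ such that $\Im w\ge\Im z$, $G_\beta=\kappa\circ w$, and
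$$z=w+\sum_kE_k(w)\tag{13}$$
for large $\Im z$.

On the line, take $w=F_\beta$. On the circle, the function $f(Z)=\eta_\beta(Z)/Z=B_\rho(\eta_\beta(Z))$ has no zeros. Indeed, a zero would force $B_\rho(0)=0$, whereas each $B_{\mu_k}(0)$ is close to $1$. Take
$$w=z+\frac1{2i}\log f(e^{2iz}),\qquad\log f(0)=\sum_k\operatorname{Log}B_{\mu_k}(0).$$
Then $w(z+\pi)=w(z)+\pi$. On both spaces, $w(x+iy)\to i\infty$ as $y\to\infty$.

Let
$$\Omega=\{z=x+iy:\ y>K_1\tau,\ \ y|\Im G_\beta(z)|>K_1p\}.$$
By (10), this open set is stable under upward translation and meets every vertical line. In particular it is connected. For $z\in\Omega$, (1) and $G_\beta=\kappa\circ w$ give
$$\tau+p\,\ell(w)^2/h(w)\lesssim y/K_1.\tag{14}$$
If $w$ is low, then $y\le h(w)$, so (14) implies $w\in W$ once $K_1$ is a large multiple of $K^2$. If $w$ is not low, it lies in $W$ automatically.

Thus (13) holds throughout $\Omega$ by analytic continuation. Its imaginary part and (4) give
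$$\sum_kv_k(w)\lesssim\frac{\Im w-y}{\Im w}\le1\qquad(z\in\Omega).\tag{15}$$

**Step 2: comparison at one point.** Let $D=\sum D_k$ and $J=\sum J_k$, with $J_k$ from Lemma 3. By (D1), (14) and (15), we have $|D(w)|\lesssim y/K_1$. Fix $K_1$ large enough that also $|D(w)|\le y/2$. Then $z_1=z+D(w)$ lies in $\mathbb C^+$. By (12), (13) and analytic continuation,
$$G_\nu(z_1)=\kappa(w)=G_\beta(z)\qquad(z\in\Omega).$$
Since $\kappa'=-s^{-2}$, it follows that
$$\Theta_\nu(z_1)-\Theta_\beta(z)-\Im\big(D(w)\kappa(w)\big)-J(w)$$
has zero differential on $\Omega$.

By (9), this function tends to $0$ as $y\to\infty$ with $x$ fixed. Here we use that both $\Theta$ terms tend to $\pi/2$ on the line, and that $\Theta(z)+\Re z\to0$ on the circle. So the function vanishes identically. Equivalently,
$$P_\nu(z_1)-P_\beta(z)=\Re D(w)\,\Im G_\beta(z)+J(w).$$
We have $|\Re z_1-x|\le y/2\le\Im z_1\le3y/2$. Lemmas 3 and 4, together with (15), therefore give
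$$|T_\nu(x)-T_\beta(x)|\lesssim y|\Im G_\beta(z)|+p+\tau/\ell(w).\tag{16}$$

**Step 3: choice of height.** Fix $x$. At the infimum of the heights $y$ with $x+iy\in\Omega$, one of the two inequalities defining $\Omega$ is an equality. Hence some point $z_x=x+iy\in\Omega$ satisfies
$$y|\Im G_\beta(z_x)|\le K_1\big(p+\tau|\Im G_\beta(z_x)|\big).$$
Put $\ell_x=\ell(w(z_x))$. By (1) and (16),
$$|T_\nu(x)-T_\beta(x)|\lesssim p+\tau/\ell_x.\tag{17}$$

**Step 4: choice of endpoints.** By (13), (3), (15) and Cauchy–Schwarz,
$$|z-z'|\lesssim|w(z)-w(z')|\qquad(z,z'\in\Omega).$$
On the circle we also use here that $\arctan$ is Lipschitz near $0$. It follows that
$$r\lesssim\ell_x+\ell_{x+r/2}.$$
On the line this is immediate. On the circle it is trivial if either term equals $1$. Otherwise translate each of $z_x,z_{x+r/2}$ by a multiple of $\pi$ so that $|w|=\ell(w)$. The translated points are still at least $r/2$ apart, and the claim follows.

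By (17), every closed interval of length $r/2$ thus contains a point at which $|T_\nu-T_\beta|\lesssim p+\tau/r$. Given $I=[a,a']$, choose such points $x\in[a-r,a-r/2]$ and $x'\in[a'+r/2,a'+r]$. On the circle we may assume that $I^r$ is not the whole circle. By (11),
$$\pi\nu(I)\le T_\nu(x)-T_\nu(x')\le T_\beta(x)-T_\beta(x')+C(p+\tau/r)\le\pi\beta(I^r)+C(p+\tau/r).$$
The same argument applies with $\nu$ and $\beta$ exchanged. ∎

## 4. Proof of Theorem 1(b)

Put $\theta=100r\le1$, and choose $x_0\in(0,\pi/2)$ with $t(x_0)=\theta$. Let $\mu_0=(1-p)\delta_0+p\delta_{x_0}$. Take $n=\lfloor1/(4p)\rfloor$, so that $1/8\le np\le1/4$. Let each of $\mu_1,\dots,\mu_n$ be $\mu_0$ translated by $-\tau$. Then (H) holds.

The meet of $n$ projections of trace $1-p$ has trace at least $1-np$. So for $I=\{-n\tau\}$,
$$\nu(I)\ge1-np.\tag{18}$$

By (6), the function $N$ of $\mu_0$ is
$$N_0=\frac{p\theta t}{t-(1-p)\theta},\qquad t=t(u).$$
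For $|u|\le5r$ we have $|t|\le0.06\,\theta$, $|t-(1-p)\theta|\ge0.84\,\theta$ and $|N_0|\le|t|$. Let $E_0$ be $N_0$ on the line and $\arctan N_0$ on the circle. It is holomorphic on this disc, real on the real axis, and vanishes at $0$. Its derivative is
$$E_0'=-\chi\,\frac{p(1-p)\theta^2}{(t-(1-p)\theta)^2},$$
where $\chi=1$ on the line and $\chi=(1+t^2)/(1+N_0^2)$ on the circle. We have $|\chi|\le1.01$, and $\chi\ge1$ for real $u$. Hence $n|E_0'|\le1/2$ on the disc, and
$$-E_0'(\tau)\ge\frac{p(1-p)}{(1-p-\tau/\theta)^2}\ge p\,(1+p+\tau/\theta).\tag{19}$$

For $|u|<4r$ put $H(u)=u+nE_0(u+\tau)-n\tau$. Since $|H'-1|\le1/2$, this map is injective and sends the upper half-disc into $\mathbb C^+$. The uniqueness in the definition of $\beta=\Lambda\rho$ gives $G_\beta(H(u))=\kappa(u)$ there.

So $G_\beta$ extends meromorphically across $H((-4r,4r))$ with real values. Its only pole there is $H(0)$, with residue $H'(0)$. This interval contains $I^r$, because $|H(0)+n\tau|\le r/2$ and $H'\ge1/2$. By Stieltjes inversion and (19),
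$$\beta(I^r)\le H'(0)\le1-np\,(1+p+\tau/\theta).$$
Together with (18), this gives
$$d_r(\nu,\beta)\ge np\,(p+\tau/\theta)\ge(p+\tau/r)/800.$$

For the statement about $L$, take $r=(p+\sqrt\tau)/2000$. Then $\tau\le r\le1/100$. Considering the cases $p\ge\sqrt\tau$ and $p<\sqrt\tau$ separately gives $p+\tau/r\ge(p+\sqrt\tau)/2$. Thus $d_r>r$, and so $L\ge r$. ∎

## 5. Proof of Theorem 2

When $p$ and $\tau$ are increased to make them positive, we keep the original conditioning set and the original $a_k$.

Drop the index $k$, and mark with $\circ$ the objects belonging to $\mu^\circ$. This measure satisfies (H) with $2\tau$ in place of $\tau$, so Lemma 1 and its proof apply to it on $W$. We have $E^\circ(u)=E(u+a)-a$. By (3), $v^\circ\asymp v$ on $W$.

We claim that $D=a+Q^\circ-E$ is admissible for $\mu$. By (6),
$$D(u)=\big[E(u+a)-E(u)\big]+Q^\circ(u)E^\circ(u)/u .$$
By (3), the bracket is $O(\tau v)$.

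Let $A$ be the translated conditioning set. Conditioned on $A$, the measure $\mu^\circ$ has mean $0$ and variance $V\le\tau^2$. Since $q(x)=x+x^2/(u-x)$, we have $|\mathbb E_{\mu^\circ}[q\mid A]|\lesssim V/|u|$.

For $x,x'\in A$ we have $|q(x)-q(x')|\ge|x-x'|/2$. So (7) gives $V\lesssim|u|^2v$, and hence $V\lesssim\tau|u|\sqrt v$. Together with (8), this yields
$$|E^\circ|\asymp|Q^\circ|\lesssim(\tau+\sqrt p\,|u|)\sqrt v .$$
Therefore $|D|\lesssim v(\tau+p|u|)$, which implies (D1) and (D2).

Now let $u=iy$. From the formula for $q$,
$$|\Re Q^\circ|\le y\,b^\circ(y)\le y\,b(y)+\tau .$$
By (6), $\Re E^\circ=\Re Q^\circ/|1+Q^\circ/u|^2$, so $|\Re E^\circ|\lesssim yb+\tau$. Furthermore $|\Im E^\circ|\lesssim yv$, and
$$|\Im Q^\circ|=\big(\operatorname{Var}_{\mu^\circ}q+|Q^\circ|^2\big)/y\lesssim yv .$$
Since $\Re(Q^\circ E^\circ/u)=\Im(Q^\circ E^\circ)/y$, condition (D3) follows.

We have $\varphi_\alpha=\sum(E_k+D_k)$, so Proposition 5 applies to $\alpha$. With Theorem 1(a) we obtain
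$$d_r(\nu,\alpha)\le d_{r/2}(\nu,\Lambda\rho)+d_{r/2}(\Lambda\rho,\alpha)\lesssim p+\tau/r .\qquad∎$$

## 6. Proof of Theorem 3

**Upper bound.** Put $\nu=\mu^{\boxplus n}$, $F=F_\nu$ and $E=E_\mu$. Let $\omega$ be the reciprocal Cauchy transform of $\Lambda(\mu^{\uplus(n-1)})$. The subordination identities for convolution powers (see [CG2, §3]) state that, on $\mathbb C^+$,
$$z=\omega+(n-1)E(\omega),\qquad F=\omega-E(\omega).$$
The infinitely divisible law associated with $\omega$ already appears in [CG2]. The additional step here is to subtract a suitable real constant from $\omega$.

The inequalities (3) do not require (H). The first identity gives $(n-1)v(\omega)<1$. Writing primes for values at a second point $z'$, we get $(n-1)|E(\omega)-E(\omega')|\le|\omega-\omega'|$. Since $n\ge3$,
$$|z-z'|\le2|\omega-\omega'|\le4|F(z)-F(z')|.$$
So the compact intervals $[\Re z-4|F(z)|,\ \Re z+4|F(z)|]$, for $z\in\mathbb C^+$, intersect pairwise. They therefore have a common point, which we write as $na$. Since $\Im z\le\Im F(z)$,
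$$|z-na|\le\sqrt{17}\,|F(z)|\qquad(z\in\mathbb C^+).$$

The law $\beta$ in the theorem has $\varphi_\beta(u)=a+(n-1)E(u+a)$. Hence
$$F_\beta=\omega-a=\Big(1-\frac1n\Big)F+\frac{z-na}n .$$
It follows that
$$1-\frac{\sqrt{17}+1}n\le\frac{|F_\beta|}{|F|}\le1+\frac{\sqrt{17}-1}n,\qquad1-\frac1n\le\frac{\Im F_\beta}{\Im F}\le1 .$$
Using $|\Im G|=\Im F/|F|^2$, we obtain on all of $\mathbb C^+$
$$|\Im G_\beta|\ge(1-8/n)\,|\Im G_\nu|,\qquad|\Im G_\nu|\ge(1-11/n)\,|\Im G_\beta| .$$
Stieltjes inversion gives the two inequalities between measures. The first implies $\nu(A)-\beta(A)\le8/n$ for every Borel set $A$. Taking complements gives the total variation bound.

**Lower bound.** Let $\mu$ be uniform on $\{\pm n^{-1/2}\}$, and let $\nu=\mu^{\boxplus n}$. Then
$$\varphi_\nu(iy)=-ig(y),\qquad g(y)=\frac2{y+\sqrt{y^2-4/n}} .$$
For $y\ge2$ the point $z_y=i(y-g(y))$ has imaginary part at least $1$, and $F_\nu(z_y)=iy$ by analytic continuation. A direct calculation gives
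$$2g(2)-3g(3)\ge\frac5{36n}.\tag{20}$$

Let $\beta\in\mathrm{ID}$ and $\varepsilon=d_K(\nu,\beta)$. We may assume that $\varepsilon$ is below a small absolute constant. Integration by parts gives $|G_\beta(z)-G_\nu(z)|\le\pi\varepsilon/\Im z$. So for $y\in\{2,3\}$, the point $w=F_\beta(z_y)$ satisfies
$$w=iy+O(\varepsilon),\qquad\varphi_\beta(w)=z_y-w=-ig(y)+O(\varepsilon).$$
Since $-\Im\varphi_\beta(w)<\Im w$, applying (3) to $\varphi_\beta$ gives $\varphi_\beta(iy)=-ig(y)+O(\varepsilon)$.

The Nevanlinna representation of $\varphi_\beta$ shows that $y|\Im\varphi_\beta(iy)|$ is nondecreasing in $y$. Hence $2g(2)-3g(3)\lesssim\varepsilon$. By (20), $\varepsilon\ge c/n$. ∎
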